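\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of optimal mass normalizability\\ for the NLS Gibbs measure on the 2D disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xian (2022) showed that the Gibbs measure of the radial focusing cubic Schr\"odinger equation on the unit disc is normalizable when the mass cutoff equals the mass of the ground state. We give a short proof of this theorem, based on one Gaussian integration by parts. The ground state enters only through the sharp constant in the Gagliardo-Nirenberg-Sobolev inequality.
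\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of Xian's theorem \cite{Xian} on the focusing Gibbs measure at the critical mass on the unit disc $\D\subset\R^2$.

Consider radial solutions, vanishing on $\partial\D$, of the nonlinear Schr\"odinger equation (NLS)
\[
i\partial_t u+\Delta u+|u|^{p-2}u=0 .
\]
Smooth solutions conserve the mass $\int_\D|u|^2$ and the Hamiltonian
\[
H(u)=\frac12\int_\D|\nabla u|^2-\frac1p\int_\D|u|^p ,
\]
so the formal measure $e^{-H(u)}du$ is a natural candidate for an invariant measure. As $H$ is unbounded below for $p>2$, Lebowitz-Rose-Speer \cite{LRS}, working on the torus $\mathbb T$, restricted this measure to a ball in $L^2$. Bourgain \cite{Bourgain} proved the invariance of the restricted measure on $\mathbb T$. The problem on the disc was taken up by Tzvetkov \cite{Tzvetkov} and Bourgain-Bulut \cite{BB}.

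Here is the precise setting. Let $e_n$, $n\ge1$, be the $L^2$-normalized radial Dirichlet eigenfunctions of $-\Delta$ on $\D$, with eigenvalues $z_n^2$. Let $g_n$ be independent complex Gaussians whose real and imaginary parts are independent with law $\mathcal N(0,1)$.\footnote{This normalization gives the formal density $e^{-\frac12\int|\nabla u|^2}$, on which the computations in \cite{OST,Xian} are based. Footnotes in those papers specify $\mathcal N(0,1/2)$ instead. Remark \ref{rem:variance} covers that convention too.} The series
\begin{equation}\label{eq:series}
u=\sum_{n\ge1}\frac{g_n}{z_n}e_n
\end{equation}
converges almost surely in $L^2_{rad}(\D)$, and its law $\mu$ is the free Gaussian measure. The Gibbs measure with cutoff $K>0$ is
\[
d\rho_{K,p}=\Z_{K,p}^{-1}\,\mathbf 1_{\{\norm{u}_{L^2(\D)}\le K\}}\,e^{\frac1p\int_\D|u|^p}\,d\mu ,
\]
provided that the partition function $\Z_{K,p}$, the total integral of the weight, is finite.

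The critical power is $p=4$. Let $Q$ be the ground state, that is, the positive radial solution in $H^1(\R^2)$ of $-\Delta Q+Q-Q^3=0$. The following earlier results are recalled for context and will not be used.

\begin{theorem}[Away from the threshold, \cite{Tzvetkov,BB,OST}]
\leavevmode
\begin{enumerate}[(a)]
\item If $2<p<4$, then $\Z_{K,p}<\infty$ for every $K$.
\item $\Z_{K,4}<\infty$ if $K<\norm{Q}_{L^2(\R^2)}$, and $\Z_{K,4}=\infty$ if $K>\norm{Q}_{L^2(\R^2)}$.
\end{enumerate}
\end{theorem}

Part (a) is due to Tzvetkov. Part (b) was obtained by Bourgain-Bulut for small and for large $K$, and in full by Oh-Sosoe-Tolomeo \cite{OST}, who also proved normalizability at the threshold for the quintic equation on $\mathbb T$. Xian \cite{Xian} adapted their method to settle the threshold case on the disc. This is the result we reprove.

\begin{theorem}[Main result]\label{thm:main}
For $p=4$ and $K=\norm{Q}_{L^2(\R^2)}$,
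\[
\Z:=\E_\mu\left[e^{\frac14\int_\D|u|^4}\,\mathbf 1_{\{\norm{u}_{L^2(\D)}\le K\}}\right]<\infty .
\]
\end{theorem}

The threshold proofs in \cite{OST,Xian} study a neighborhood of the manifold of rescaled ground states. They need a profile decomposition to reduce to that neighborhood, normal coordinates and a change of variables inside it, and the nondegeneracy and eigenvalue asymptotics of the linearized operator. The recent work of Zhang-Zhao-Zong \cite{ZZZ}, which obtains sharp tail asymptotics on $\mathbb T$, refines the same decomposition. The proof below needs none of these steps.

\subsection{Strategy of the proof}

From here on $K=\norm{Q}_{L^2(\R^2)}$, and $\norm{\cdot}_p$ is the norm of $L^p(\D)$. For integers $k\ge1$, set
\begin{equation}\label{eq:Phi}
\Phi_k(u):=\Big(k-\frac1{2k}\Big)\norm{u}_4^2-\frac{k^2}{K^2}\norm{u}_2^2 .
\end{equation}
Completing a square shows that $\frac14\norm{u}_4^4\le 2+\sup_k\Phi_k(u)$ whenever $\norm{u}_2\le K$. It is therefore enough to sum the expectations $\E_\mu[e^{\Phi_k}]$, in which there is no cutoff and the exponent is homogeneous of degree two.

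We absorb the $L^2$ term of $\Phi_k$ into the Gaussian measure. This gives a massive free field and a normalizing factor of at most $e^{-ck}$. By the sharp Gagliardo-Nirenberg-Sobolev (GNS) inequality, the $L^4$ term is at most $\theta=1-\frac1{2k^2}$ times the quadratic form of the massive field. An integration by parts then bounds its exponential moment by $(1-\theta)^{-C\sqrt k}=(2k^2)^{C\sqrt k}$, which is negligible against the gain $e^{-ck}$.

Several of these ideas have a history. The gain $e^{-ck}$ from a Gaussian determinant is also the source of convergence in \cite{OST,Xian}, where it appears as $e^{-c/\delta}$ for a soliton of width $\delta$. Trading a mass cutoff for a chemical potential is standard, and the passage to $\Phi_k$ is a discrete Hubbard-Stratonovich transformation. Lemma \ref{lem:gauss} uses a differential inequality for a Laplace transform, as in Herbst's argument \cite[Chapter 5]{Ledoux}, and the second derivative bound for squared $L^p$ norms that is familiar from Pinelis \cite{Pinelis}. It serves as a quantitative substitute for Talagrand's refinement \cite{Talagrand} of the tail bound for the norm of a Gaussian vector. Our contribution is the observation that these tools together reach the threshold without any information on the optimizers of the GNS inequality.

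\subsection{The outline of the paper}

Section \ref{sec:prelim} recalls the classical facts that we use. Section \ref{sec:gauss} contains the integration by parts, and Section \ref{sec:mass} applies it to $\E_\mu[e^{\Phi_k}]$. Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:prelim}

Functions on $\D$ are complex-valued. The letters $c,C$ stand for positive absolute constants. We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$.

\subsection{Eigenfunctions and eigenvalues}

The number $z_n$ is the $n$th positive zero of the Bessel function $J_0$, and $e_n$ is the $L^2$-normalization of $J_0(z_n|x|)$. By \cite[Sections 10.14, 10.17, 10.21]{DLMF}, we have $|J_0|\le1$ on $\R$, $z_n=\pi n+O(1)$, and
\[
J_0(r)=\sqrt{\frac{2}{\pi r}}\cos\Big(r-\frac\pi4\Big)+O(r^{-3/2})\qquad(r\to\infty).
\]
Hence $\norm{J_0(z_n|\cdot|)}_2^2=2\pi z_n^{-2}\int_0^{z_n}J_0(r)^2r\,dr\sim n^{-1}$, and so $\norm{e_n}_\infty\lesssim\sqrt n$. All we need is
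\begin{equation}\label{eq:eigen}
z_n\sim n,\qquad \norm{e_n}_4^2\le\norm{e_n}_\infty\norm{e_n}_2\lesssim\sqrt n .
\end{equation}

\subsection{Gagliardo-Nirenberg-Sobolev inequality}

\begin{proposition}[Weinstein \cite{Weinstein}]
For every $v\in H^1(\R^2)$,
\[
\norm{v}_{L^4(\R^2)}^4\le\frac{2}{K^2}\norm{\nabla v}_{L^2(\R^2)}^2\norm{v}_{L^2(\R^2)}^2 .
\]
\end{proposition}

Extending by zero, we may apply this to any $v\in H^1_0(\D)$. For $k>0$ and $m=\sqrt2\,k/K$, it gives
\begin{equation}\label{eq:GNS}
k\norm{v}_4^2\le m\norm{\nabla v}_2\norm{v}_2\le\frac12\Big(\norm{\nabla v}_2^2+m^2\norm{v}_2^2\Big).
\end{equation}

\section{A Gaussian integration by parts}\label{sec:gauss}

A standard Gaussian vector $\xi$ in $\R^d$ satisfies $\E[e^{\theta|\xi|^2/2}]=(1-\theta)^{-d/2}$. The next lemma gives a bound of the same form for a squared $L^4$ norm, with a trace in place of the dimension.

\begin{lemma}\label{lem:gauss}
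Let $h_1,\dots,h_d\in L^4(\D)$ be linearly independent over $\R$, and let $k>0$. Suppose that
\[
f(\xi):=k\,\Big\Vert\sum_{j=1}^d\xi_jh_j\Big\Vert_4^2\le\frac12|\xi|^2\qquad\text{for all }\xi\in\R^d .
\]
If $\xi$ is a standard Gaussian vector in $\R^d$ and $0\le\theta<1$, then
\[
\E\big[e^{\theta f(\xi)}\big]\le(1-\theta)^{-A},\qquad\text{where } A:=3k\sum_{j=1}^d\norm{h_j}_4^2 .
\]
\end{lemma}

\begin{proof}
Write $v=\sum_j\xi_jh_j$ and $F(\xi)=\int_\D|v|^4$, so that $f=k\sqrt F$. As $F$ is a polynomial that vanishes only at the origin, $f$ is smooth on $\R^d\setminus\{0\}$. On this set we claim that
\begin{equation}\label{eq:three}
\xi\cdot\nabla f=2f,\qquad|\nabla f|^2\le2f,\qquad\Delta f\le2A .
\end{equation}
The first relation holds because $f$ is homogeneous of degree two. For the second, $\sqrt f$ is a norm bounded by $|\xi|/\sqrt2$. By the triangle inequality it has Lipschitz constant at most $1/\sqrt2$, so $|\nabla f|^2=4f\,|\nabla\sqrt f|^2\le2f$. For the third, the Cauchy-Schwarz inequality gives
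\[
\partial_j^2F=\int_\D\Big(8\big(\operatorname{Re}(\bar vh_j)\big)^2+4|v|^2|h_j|^2\Big)\le12\sqrt F\,\norm{h_j}_4^2 .
\]
Since the square root is concave, $\partial_j^2f\le k\,\partial_j^2F/(2\sqrt F)\le6k\norm{h_j}_4^2$. Summing over $j$ completes the proof of \eqref{eq:three}.

By homogeneity, $\nabla f=O(|\xi|)$ and $\nabla^2f=O(1)$. Moreover $e^{\theta f-|\xi|^2/2}\le e^{-(1-\theta)|\xi|^2/2}$. Thus $\psi(\theta):=\E[e^{\theta f}]$ is finite and differentiable on $[0,1)$, and the divergence of the vector field $e^{\theta f-|\xi|^2/2}\nabla f$ integrates to zero, with no boundary term at the origin or at infinity. This identity and \eqref{eq:three} yield
\[
2\psi'(\theta)=\E\big[(\xi\cdot\nabla f)\,e^{\theta f}\big]
=\E\big[(\Delta f+\theta|\nabla f|^2)\,e^{\theta f}\big]
\le2A\psi(\theta)+2\theta\psi'(\theta).
\]
In other words, $(\log\psi)'\le A/(1-\theta)$. Integrating from $\psi(0)=1$ proves the lemma.
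\end{proof}

\section{The massive free field}\label{sec:mass}

\begin{proposition}\label{prop:main}
For all integers $k\ge1$, the functional \eqref{eq:Phi} satisfies
\[
\E_\mu\big[e^{\Phi_k(u)}\big]\le Ce^{-ck}.
\]
In particular, $\norm{u}_4<\infty$ for $\mu$-almost every $u$.
\end{proposition}

\begin{proof}
Fix $k$, and put $m=\sqrt2\,k/K$ and $\theta=1-\frac1{2k^2}$, so that
\[
\Phi_k(u)=\theta k\norm{u}_4^2-\frac{m^2}{2}\norm{u}_2^2 .
\]
Let $u_N$ be the sum of the first $N$ terms of \eqref{eq:series}, where $N\ge k$. The coefficient $g_n/z_n$ has density $\frac{z_n^2}{2\pi}e^{-z_n^2|\zeta|^2/2}$ on $\mathbb C$. Multiplying this by $e^{-m^2|\zeta|^2/2}$ gives $(1+m^2/z_n^2)^{-1}$ times the density of $g_n/\sqrt{z_n^2+m^2}$. Therefore
\begin{equation}\label{eq:tilt}
\E\big[e^{\Phi_k(u_N)}\big]=\prod_{n\le N}\Big(1+\frac{m^2}{z_n^2}\Big)^{-1}\cdot\E\big[e^{\theta k\norm{v}_4^2}\big],
\qquad v:=\sum_{n\le N}\frac{g_n\,e_n}{\sqrt{z_n^2+m^2}} .
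\end{equation}
For $n\le k$ we have $z_n\lesssim k\sim m$ by \eqref{eq:eigen}. So the first $k$ factors of the product are at most $e^{-c}$, and the others are at most $1$. The product is thus at most $e^{-ck}$.

To estimate the last expectation in \eqref{eq:tilt}, write $v=\sum_{j\le 2N}\xi_jh_j$, where the $\xi_j$ are the real and imaginary parts of $g_1,\dots,g_N$, and the $h_j$ are the functions
\[
\frac{e_n}{\sqrt{z_n^2+m^2}},\qquad\frac{ie_n}{\sqrt{z_n^2+m^2}}\qquad(n\le N).
\]
Then $\norm{\nabla v}_2^2+m^2\norm{v}_2^2=|\xi|^2$, so \eqref{eq:GNS} is exactly the hypothesis of Lemma \ref{lem:gauss}. By \eqref{eq:eigen}, the exponent in that lemma is
\[
A=6k\sum_{n\le N}\frac{\norm{e_n}_4^2}{z_n^2+m^2}
\lesssim k\bigg(\sum_{n\le k}\frac{\sqrt n}{k^2}+\sum_{n>k}\frac{1}{n^{3/2}}\bigg)\lesssim\sqrt k .
\]
Since $(1-\theta)^{-1}=2k^2$, we obtain, uniformly in $N\ge k$,
\[
\E\big[e^{\Phi_k(u_N)}\big]\le e^{-ck}(2k^2)^{C\sqrt k}\lesssim e^{-ck/2}.
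\]

Almost surely $u_N\to u$ in $L^2(\D)$. The $L^4$ norm, with the value $+\infty$ allowed, is lower semicontinuous on $L^2(\D)$, so $\Phi_k(u)\le\liminf_N\Phi_k(u_N)$. Fatou's lemma now gives the stated bound, after renaming $c$. The last assertion follows from the case $k=1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\norm{u}_2\le K$ and $b:=\frac12\norm{u}_4^2<\infty$. Let $k$ be the integer with $k-1\le b<k$. Then
\begin{equation}\label{eq:pointwise}
\Phi_k(u)\ge2kb-\frac bk-k^2=b^2-(k-b)^2-\frac bk\ge\frac14\norm{u}_4^4-2 .
\end{equation}
By Proposition \ref{prop:main},
\[
\Z\le e^2\sum_{k\ge1}\E_\mu\big[e^{\Phi_k(u)}\big]\lesssim\sum_{k\ge1}e^{-ck}<\infty. \qedhere
\]
\end{proof}

\begin{remark}\label{rem:variance}
If the real and imaginary parts of $g_n$ have variance $1/2$, the field \eqref{eq:series} is replaced by $u/\sqrt2$. Since $\Phi_k(u/\sqrt2)=\frac12\Phi_k(u)$, Jensen's inequality gives
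\[
\E_\mu\big[e^{\Phi_k(u/\sqrt2)}\big]\le\E_\mu\big[e^{\Phi_k(u)}\big]^{1/2}\lesssim e^{-ck/2}.
\]
The inequality \eqref{eq:pointwise} is deterministic, so Theorem \ref{thm:main} holds with this convention as well.
\end{remark}

\begin{remark}
In \eqref{eq:pointwise} we have $\norm{u}_4^2<2k$. The same sum therefore shows that $\int e^{\epsilon\norm{u}_4^2}\,d\rho_{K,4}<\infty$ for $\epsilon<c/2$, where $c$ is the constant of Proposition \ref{prop:main}.
\end{remark}

\end{document}
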